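\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Onot}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
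\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp Sample Paths Estimates for Fully Coupled Fast-Slow Systems driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the probability that a fast-slow system driven by fractional Brownian motion leaves a neighborhood of an attracting slow manifold. The system is nonlinear, fully coupled and of any dimension, and the slow variables may be random. The noise of the fast variables may be multiplicative if $H>\frac14$. For additive or scalar noise, every Hurst parameter $H\in(0,1)$ is allowed. We adapt the neighborhood to the nonlinearity and obtain the Gaussian exponent without any loss. We then identify the exact prefactor and prove an exponential law for the exit time. On bounded slow time intervals the formula holds under one condition on the memory of the noise. This condition is automatic for $H\le\frac12$, and we show that it is sharp for $H>\frac12$.
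\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many models in the sciences couple quantities that relax quickly with quantities that drift slowly. If the fast dynamics has a stable equilibrium for each value of the slow variables, then solutions approach an invariant slow manifold and follow a reduced equation on it~\cite{Fenichel,Kuehn}. Under random forcing this description is valid only until the fast variables leave a neighborhood of the manifold, so one wants to know when that happens. In applications such as climate dynamics the forcing is correlated in time, and a standard model for it is fractional Brownian motion (fBm) $W$ with Hurst parameter $H\in(0,1)$. This leads to the system
\begin{equation}\label{sys}
\begin{aligned}
\diff x_s&=f(x_s,y_s)\diff s+\sigma F(x_s,y_s)\diff W_s,\\
\diff y_s&=\eps g(x_s,y_s)\diff s+\eps^HG\diff W_s,
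\end{aligned}
\end{equation}
with $x\in\R^m$, $y\in\R^n$ and $W\in\R^d$. In the slow time $t=\eps s$ the second equation reads $\diff y=g\diff t+G\diff W$. We consider neighborhoods of width of order $h$ and write $u:=h/\sigma$ throughout.\medskip

For Brownian motion, the sample paths approach to this problem is due to Berglund and Gentz~\cite{BG03,BG06}; see~\cite{Wu} for recent work on noise in the slow variables. Eichinger, Kuehn and Neam\c tu~\cite{EKN} carried it over to additive fractional noise with $H>1/2$. Their main result~\cite[Theorems~3.5 and~3.8]{EKN} concerns $m=1$ and $y_s=\eps s$. It bounds the probability of leaving a strip defined by the linearized variance before time $T$ by
\begin{equation}\label{old}
C\lceil Tu^2\rceil\exp\Big(-(1-\Onot(h))\frac{u^2}{2}\Big),
\end{equation}
where the term $\Onot(h)$ is absent for linear equations. For $m>1$ they treat linear equations with a constant matrix and obtain the exponent $u^2/(2m)$. They suggest that a neighborhood adapted to the nonlinearity might remove the loss in~\eqref{old}. Their estimate for fully coupled systems contains an uncontrolled exit probability of the slow variable, and they leave multiplicative noise open. Berglund and Blessing~\cite{BB} extended the scalar estimate to all $H\in(0,1)$ and also treated SPDEs. In the present normalization their exponent is $(1-\Onot(\eps+h))u^2/4$. They too list multiplicative noise as an open direction. Both papers prove upper bounds only.\medskip

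Our goal is the exact answer for the full system~\eqref{sys}. We take as neighborhood $\cB(h)$ the set of points that can be reached from the slow manifold by a control of Cameron--Martin norm less than $h$. It is within $\Onot(h^2)$ of the usual covariance ellipsoid. Let $\tau$ be the exit time from $\cB(h)$, counted after a waiting time of order $\log u$, which in general cannot be omitted. We prove the following.
\begin{enumerate}
\item[1)] For all small $\eps$ and $h$, all $u\ge2$ and all $T$, we have $\p(\tau\le T)\le CTu^\gamma e^{-u^2/2}$ for a constant $\gamma$. No stability of the slow dynamics is needed (Theorem~\ref{thm:upper}).
\item[2)] Let $h\to0$ and $u\to\infty$ at arbitrary relative rates, and let $\log u\ll T=\Onot(1/\eps)$. If $|G|u\eps^{1-H}\to0$, then
\[
\p(\tau\le T)\sim\e\Big[1-\exp\Big(-\int_0^T\lambda(y^0_s)\diff s\Big)\Big],
\qquad\lambda(y)=c(y)\,u^{m-2+1/H}e^{-u^2/2}.
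\]
Here $y^0$ solves the reduced equation and $c(y)$ is an explicit multiple of Pickands' constant. If $u\eps^{1-H}\to0$, then $\int_0^\tau\lambda(y_s)\diff s$ is asymptotically exponential. For deterministic slow dynamics, neither statement needs a relation between $u$ and $\eps$ or an upper bound on $T$ (Theorem~\ref{thm:exact}).
\item[3)] The condition $|G|u\eps^{1-H}\to0$ follows from our standing assumptions if $H\le1/2$. For $H>1/2$ the formula can fail when this quantity equals an arbitrarily small positive constant (Theorem~\ref{thm:example}). The reason is that the fluctuation causing the exit has a long tail in the past, which displaces the slow variable.
\end{enumerate}

The proof builds on several known ideas. These are random slow manifolds~\cite{SS}, expansions around an optimal control as in the Laplace method~\cite{Inahama}, and the splitting of fBm into a predictable part and an innovation~\cite{Hairer}. We also use Pickands' scaling~\cite{Pickands,Piterbarg} and a localized change of measure in the spirit of Siegmund and Yakir~\cite{NSY}. Pickands-type rates for non-Gaussian processes, and corrections due to long memory, have been derived non-rigorously in~\cite{Lev,Barb}. The main difficulty here is that the most likely way of leaving $\cB(h)$ depends on the slow variable, which is itself a function of the noise. We resolve this by a fixed point argument inside the change of measure.\medskip

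Section~\ref{sec:back} collects the facts on fBm that we need. In Section~\ref{sec:nbhd} we construct $\cB(h)$ and linearize the system at its boundary. Section~\ref{sec:main} contains the main theorems, their proofs and a comparison with earlier estimates. Section~\ref{sec:ex} presents the example behind statement~3), and Section~\ref{sec:out} lists open questions. The construction of the slow manifold is in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:back}

\subsection{Fractional Brownian Motion}

Let $W$ be a two-sided fBm with $d$ independent components and $W_0=0$. We use the representation~\cite{MvN}
\[
W_s-W_r=c_H\int_\R\big((s-t)_+^{H-1/2}-(r-t)_+^{H-1/2}\big)\diff\mathsf W_t
\]
by a Brownian motion $\mathsf W$, whose increments before time $s$ generate $\cF_s$. Driving paths are considered modulo constants, and $(\theta_sw)_r:=w_{s+r}$.

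The representation identifies $L^2(\R;\R^d)$ with the Cameron--Martin space $(\cH,\|\cdot\|)$. We write $\la k,W\ra$ for the Wiener integral of $k\in\cH$. Let $Q_s$ be the projection in $\cH$ that corresponds to multiplication by $\ind_{(-\infty,s]}$. Paths in the range of $I-Q_s$ are constant up to time $s$, and adding them to $W$ does not change $\cF_s$-measurable variables. For $b\in\R^d$ define $\iota_{r,s}b\in\cH$ by $\la\iota_{r,s}b,k\ra=b\cdot(k_s-k_r)$. For $r<s$ we have, with $c_H'>0$,
\begin{equation}\label{innov}
\|\iota_{r,s}b\|=|b|(s-r)^H,\qquad\|(I-Q_r)\iota_{r,s}b\|=c_H'|b|(s-r)^H.
\end{equation}

Fix $\beta>1/H$ close to $1/H$ and let $|w|_I$ be the $\beta$-variation seminorm on an interval $I$. By~\eqref{innov}, $|k|_I\le|I|^H\|k\|$. Let $E$ be the completion of $\cH$ with respect to
\[
|w|_*:=\sum_{j\in\mathbb Z}(2/3)^{|j|}|w|_{[j,j+1]}.
\]
Then $W\in E$ a.s.\ and $E^*\subset\cH$. For $\ell\in E^*$ the Wiener integral is the duality pairing, so that $|\la\ell,W\ra|\le\|\ell\|_{E^*}|W|_*$ holds for all $\ell\in E^*$ simultaneously. The next lemma quantifies the memory of $W$.

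\begin{lem}\label{lem:memory}
Let $L\ge1$ and $\bar W:=\e[W\mid\cF_{-L}]$. For $\ell\in E^*$ and $r,r'\in[-L,0]$,
\[
\e|\bar W|_*^2\le CL^{2H-2},\qquad\|Q_{-L}\ell\|\le CL^{H-1}\|\ell\|_{E^*},\qquad
|\iota_{r,r'}b|_*\le C|b|(1+L^{2H-1}).
\]
\end{lem}
\begin{proof}
At a time $t>-L$ the path $\bar W$ has a derivative, with variance at most $C(t+L)^{2H-2}$. Hence $|\bar W|_{[j,j+1]}$ has $L^2$-norm at most $CL^{H-1}$ for $j\ge-L/2$. For the other $j$ this norm is bounded by Jensen's inequality, and their total weight is exponentially small in $L$. This proves the first bound. The second follows from $\la Q_{-L}\ell,W\ra=\la\ell,\bar W\ra$. Finally, $\iota_{r,r'}b$ is the path $\frac b2(|t-r|^{2H}-|t-r'|^{2H})$. Its total variation on $[j,j+1]$ is at most $C|b|(1+(L+|j|)^{2H-1})$.
\end{proof}

\subsection{Differential Equations Driven by Fractional Brownian Motion}

For $z=(x,y)$ and $c\in\R^2$ consider
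\[
\diff z=(c_1f,c_2g)(z)\diff s+V(z)\diff w,
\]
where the coefficients and their derivatives up to order eight are bounded. Let $\cT_r(z,c,w)$ be the solution at time $r\in[0,1]$ started from $z$. If $H>1/4$, we use the canonical geometric rough path over $W$. Multiples and sums $aw+k$, $k\in\cH$, then mean dilations and translations, and $[w]_I$ is the homogeneous $\beta$-variation norm. If $H\le1/4$, we assume that the columns of $V$ commute, use the Doss--Sussmann solution~\cite{Doss}, and set $[w]_I:=|w|_I$. In both cases the following standard facts hold.
\begin{itemize}
\item[(F1)] We have $|w|_I\le[w]_I$ and $[aw]_I=|a|[w]_I$, and $[w+k]_I\le C([w]_I+\|k\|)$ if $|I|\le1$. The variable $[W]_{[0,1]}$ has Gaussian tails. Almost surely, the lift of $W+k$ is the translate of the lift of $W$ for all $k\in\cH$.
\item[(F2)] Let $[w]_{[0,1]}\le1$ and $\|k_i\|\le1$. The derivatives of orders one to three of $\cT_r(z,c,a_0w+\sum_{i=1}^3a_ik_i)$ in $(z,c,a)$ are uniformly bounded for bounded $(c,a)$. At $a_0=0$, those of order one in $a_0$ are linear in $w$ and bounded by $C|w|_{[0,1]}$.
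\end{itemize}
In the commuting case these are read off from the Doss--Sussmann formula. For $H>1/4$, elements of $\cH$ have locally finite $\beta'$-variation for some $\beta'<2$ with $1/\beta+1/\beta'>1$, and (F1) is in~\cite[Chapters~9 and~15]{FV}. To get (F2), regard $(c,a)$ as additional state variables and apply the bounds on derivatives of the flow from~\cite[Chapter~11]{FV} to the Young pairing of $w$ with $(s,k_1,k_2,k_3)$. At $a_0=0$, the derivatives of order one in $a_0$ are Young integrals against $w$ of integrands with bounded $\beta'$-variation.

We measure the size of the noise near time $r$ by
\[
N_r(w):=\sum_{j\in\mathbb Z}(2/3)^{|j|}[w]_{[r+j,r+j+1]}.
\]
Then $|\theta_rw|_*\le N_r(w)$ and $N_r(w+k)\le C(N_r(w)+\|k\|)$. Moreover $N_{r'}\le CN_r$ for $|r-r'|\le1$, and $N_r(W)$ has Gaussian tails.

\subsection{Pickands' Constant}

Pickands' constant~\cite{Pickands,Piterbarg} is defined through a scalar fBm $W^1$ by
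\[
\mathcal P_{2H}:=\lim_{T\to\infty}\frac1T\,\e\sup_{0\le t\le T}\exp\big(\sqrt2\,W^1_t-t^{2H}\big)\in(0,\infty).
\]
It is known that $\mathcal P_1=1$. We need the following standard reformulation.

\begin{lem}\label{lem:pick}
Let $b\ne0$ and $Y_t:=b\cdot W_t-\frac12|b|^2|t|^{2H}$. Then
\[
\e\Big[\sup_{t\le1}e^{Y_t}-\sup_{t\le0}e^{Y_t}\Big]=\mathcal P_{2H}\big(|b|/\sqrt2\big)^{1/H}.
\]
\end{lem}
\begin{proof}
Under $e^{Y_r}\diff\p$ the process $Y_{r+\cdot}-Y_r$ has the law of $Y$. Thus $\e\sup_Ie^Y=:\psi(|I|)$ depends only on the length of the interval $I$. By dominated convergence, $\psi(T+1)-\psi(T)=\e[\sup_{[-T,1]}e^Y-\sup_{[-T,0]}e^Y]$ tends to the left-hand side. Hence so does $\psi(T)/T$, whose limit is the right-hand side by self-similarity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Neighborhood of the Slow Manifold}\label{sec:nbhd}

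Put $\hat G:=\eps^HG/\sigma$ and $V:=(F,\hat G)$, so that the noise in~\eqref{sys} is $V(z)\diff(\sigma W)$.

\begin{ass}\label{ass}
Stable Case, Fully Coupled System. There is a constant $M_0$ such that:
\begin{enumerate}
\item[1)] \emph{Regularity:} $f$, $g$, $F$ and their derivatives up to order eight are bounded by $M_0$.
\item[2)] \emph{Critical manifold:} $f(x^*(y),y)=0$ for a continuous map $x^*:\R^n\to\R^m$.
\item[3)] \emph{Stability:} The eigenvalues of $A(y):=\partial_xf(x^*(y),y)$ have real part at most $-1/M_0$.
\item[4)] \emph{Noise:} $G$ is a constant matrix with $|G|,|\hat G|\le M_0$. The matrix $F^*(y):=F(x^*(y),y)-\partial_yx^*(y)\hat G$ satisfies $F^*F^{*\top}\ge I/M_0$. If $H\le1/4$, the columns of $V$ commute.
\end{enumerate}
\end{ass}

The coefficients may depend on the parameters as long as $M_0$ is fixed. Unbounded coefficients can be cut off away from the critical manifold. The columns of $V$ commute if $F$ is constant, if $d=1$, or if $F=F(y)$ and $G=0$. We say that the slow dynamics is \emph{deterministic} if
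\begin{equation}\tag{D}\label{D}
G=0\quad\text{and}\quad g\text{ does not depend on }x.
\end{equation}

Unless stated otherwise, constants depend only on $H,m,n,d,M_0$. A change of the unit of time replaces $(\eps,f,F)$ by $(K\eps,Kf,K^HF)$. We may therefore assume from now on that
\[
|e^{A(y)}|\le1/8\quad\text{for all }y.
\]

\subsection{The Controlled Slow Manifold}

The \emph{controlled system} is~\eqref{sys} with $\sigma W$ replaced by $k\in\cH$. The following proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:man}
There are $\delta,\delta_1,\eps_0>0$ such that for $\eps\le\eps_0$, $\|k\|<\delta_1$ and $y\in\R^n$, the controlled system has exactly one solution on $(-\infty,0]$ with $y_0=y$ and $\sup_s|x_s-x^*(y_s)|\le\delta$. This solution obeys the same bound for $s>0$. Write $\Phi(y,k):=x_0$ and $\bar x(y):=\Phi(y,0)$.
\begin{enumerate}
\item[(a)] We have $\bar x=x^*+\Onot(\eps)$ in $\mathcal C^1$. The first derivatives of $\Phi$ are bounded and Lipschitz in $(y,k)$. The derivative $D\Phi(y,k)$ with respect to $k$ has these properties also as an operator on $E$.
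\item[(b)] Let $K\ge1$ and let $h$ be small, depending on $K$. Suppose that a solution of~\eqref{sys} satisfies $|x_{r_0}-\bar x(y_{r_0})|\le Kh$, and that $\sigma N_r(W)\le Kh$ for $r\in[r_0,r_1]$. Then $|x_r-\bar x(y_r)|\le C_Kh$ on $[r_0,r_1]$. For $J\in\mathbb N$, $r\in[r_0+J,r_1]$, $\|k\|\le h$ and $w:=\sigma\theta_rW-k$,
\[
|x_r-\Phi(y_r,k)-D\Phi(y_r,k)w|\le C_K\big(N_0(w)^2+(3/4)^JN_0(w)+2^{-J}h\big).
\]
\item[(c)] If two solutions as in (b) agree at time $r_0$ and are driven by $\sigma W$ and $\sigma W+k$ with $\|k\|\le1$, then $|x_r-\tilde x_r|\le C(\sup_{[r_0,r]}|y-\tilde y|+\|k\|)$ on $[r_0,r_1]$.
\end{enumerate}
\end{prop}

The graph of $\bar x$ is the deterministic slow manifold. We set
\[
F_0(y):=F(\bar x(y),y)-\partial_y\bar x(y)\hat G,\qquad X(y):=D\Phi(y,0)D\Phi(y,0)^*.
\]
Note that $F_0=F^*+\Onot(\eps)$. The linearized equation for $\xi=x-\bar x(y)$ along the slow flow is $\diff\xi=(\partial_xf-\eps\,\partial_y\bar x\,\partial_xg)\xi\diff s+\sigma F_0\diff W$, and $\sigma^2X(y)$ is the covariance of its solution started at time $-\infty$. Freezing the coefficients gives
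\begin{equation}\label{Xfrozen}
X(y)=\mathrm{Cov}\Big(\int_{-\infty}^0e^{-A(y)r}F^*(y)\diff W_r\Big)+\Onot(\eps).
\end{equation}
For $m=1$ the leading term is $H\Gamma(2H)|F^*|^2|A|^{-2H}$, as in~\cite[Proposition~3.2]{EKN}.

\begin{lem}\label{lem:time}
For $\|k\|<\delta_1$, $r\in[0,1]$ and $w\in E$,
\begin{multline*}
|D\Phi(y,k)(\theta_rw-w)-F_0(y)(w_r-w_0)|\\
\le C\big(r+r^H\|k\|+\|\theta_rk-k\|\big)|w|_*+C(r+\|k\|)|w|_{[0,r]}.
\end{multline*}
Moreover, $X(y)$ is uniformly positive definite.
\end{lem}
\begin{proof}
By density we may take $w\in\cH$. Let $z$ be the controlled solution with $z_0=(\Phi(y,k),y)$. Uniqueness gives $x_r=\Phi(y_r,\theta_rk)$. Denoting by a dot the derivative with respect to $k$ in the direction $w$, we obtain
\[
\dot x_r=\partial_y\Phi(y_r,\theta_rk)\dot y_r+D\Phi(y_r,\theta_rk)\theta_rw,\qquad\dot z_0=(D\Phi(y,k)w,0).
\]
By scaling, $z_r=\cT_1(z_0,(r,r\eps),k_{r\,\cdot})$ with $\|k_{r\,\cdot}\|=r^H\|k\|$. Hence (F2) gives $|z_r-z_0|\le C(r+r^H\|k\|)$ and
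\[
|\dot z_r-\dot z_0-V(z_0)(w_r-w_0)|\le C(r+r^H\|k\|)|w|_*.
\]
By Proposition~\ref{prop:man}(a), $F(z_0)-\partial_y\Phi(y_r,\theta_rk)\hat G=F_0(y)+\Onot(r+\|k\|)$. Also $D\Phi(y_r,\theta_rk)-D\Phi(y,k)$ has norm $\Onot(|y_r-y|+\|\theta_rk-k\|)$ on $E$. Together these prove the estimate.

Now take $k=0$ and unit vectors $w$ in the range of $I-Q_0$, for which $D\Phi(y,0)w=0$. For $|p|=1$, the estimate and~\eqref{innov} give $\|D\Phi(y,0)^*p\|\ge c_H'|F_0^\top p|r^H-Cr$. This is bounded below for a small fixed $r$.
\end{proof}

\subsection{The Neighborhood and its Optimal Controls}

Let $\Sp$ be the unit sphere of $\R^m$ with its surface measure, which is counting measure if $m=1$. For $p\in\Sp$ put
\[
\phi(y,p,k):=p\cdot X(y)^{-1/2}\big(\Phi(y,k)-\bar x(y)\big),\qquad S(y,p):=\sup_{\|k\|\le h}\phi(y,p,k).
\]

\begin{defi}
The neighborhood of the slow manifold is the open set
\[
\cB(h):=\big\{(x,y):\ p\cdot X(y)^{-1/2}(x-\bar x(y))<S(y,p)\text{ for all }p\in\Sp\big\}.
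\]
\end{defi}

Thus the section of $\cB(h)$ at $y$ is the interior of the convex hull of the reachable set $\{\Phi(y,k):\|k\|\le h\}$. For small $h$ the reachable set is itself convex by a theorem of Polyak~\cite{Polyak}, but we do not use this.

Define $U_y:\R^m\to E^*$ and $b(y,p)\in\R^d$ by
\[
\la U_yq,w\ra:=q\cdot X(y)^{-1/2}D\Phi(y,0)w,\qquad b(y,p):=F_0(y)^\top X(y)^{-1/2}p.
\]
Both are bounded and Lipschitz, $|b|$ is bounded below, and $U_y$ is an isometry into $\cH$. In particular $S=h+\Onot(h^2)$.

\begin{lem}\label{lem:opt}
For small $h$ there are a unit vector $\ell=\ell(y,p)$ of $\cH$ and a number $\mu(y,p)=1+\Onot(h)$ such that $S(y,p)=\phi(y,p,h\ell)$ and $\nabla_k\phi(y,p,h\ell)=\mu\ell$. The shifts $\ell_r:=\theta_{-r}\ell$ satisfy $Q_r\ell_r=\ell_r$. Furthermore:
\begin{enumerate}
\item[(i)] $\ell$ is bounded and Lipschitz in $(y,p)$ as an $E^*$-valued map. The map $p\mapsto\ell(y,p)-U_yp\in E^*$ has size and Lipschitz constant $\Onot(h)$.
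\item[(ii)] If $|r|\le1$, $w\in E$ and $I$ is the interval between $0$ and $r$, then
\[
|\la\ell_r-\ell-\iota_{0,r}b(y,p),w\ra|\le C(h+|r|^{1-H})\big(|r|^H|w|_*+|w|_I\big).
\]
\item[(iii)] If $|r|\le1$, $q\in\R^m$ and $b\in\R^d$, then $|\la U_yq,\iota_{0,r}b\ra|\le C|q||b||r|^{H+H(1-H)}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{prop:man}(a), $\nabla_k\phi$ is linear in $p$, Lipschitz in $(y,k)$ with values in $E^*$, and equal to $U_yp$ at $k=0$. Hence $\ell\mapsto\nabla_k\phi(y,p,h\ell)/\|\nabla_k\phi(y,p,h\ell)\|$ is a contraction of the unit sphere of $\cH$ with constant $\Onot(h)$. Its fixed point $\ell$ is Lipschitz in $(y,p)$ in $\cH$. Set $\mu:=\|\nabla_k\phi(y,p,h\ell)\|$. Then $\mu\ell$ is Lipschitz in $E^*$, and $\mu\ell-U_yp$ has size $\Onot(h)$ and is $\Onot(h)$-Lipschitz in $p$. Since $\|U_yp\|=1$, the last two properties hold for $\mu-1$ as well. This gives (i).

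For $\|k\|\le h$ we have $\|k-h\ell\|^2\le-2h\la\ell,k-h\ell\ra$. Therefore
\[
\phi(y,p,k)-\phi(y,p,h\ell)\le\Big(C-\frac\mu{2h}\Big)\|k-h\ell\|^2\le0,
\]
so $h\ell$ is the maximizer. As $\Phi$ depends only on increments before time $0$, we have $Q_0\ell=\ell$.

Lemma~\ref{lem:time} with $k=h\ell$ and unit vectors $w\in\cH$ yields $\|\ell_r-\ell\|\le Cr^H+Ch\|\ell_r-\ell\|$. Thus $\|\ell_r-\ell\|\le Cr^H$. Inserting this into the same lemma gives (ii) for $r\ge0$. For $r<0$, apply the result to $\theta_rw$.

For (iii), let $k=U_yq$ with $|q|=1$. Lemma~\ref{lem:time} at the zero control gives $\|\theta_tk-k\|\le C|t|^H$. We compare $k_r-k_0$ with the average of the $j$ increments $k_{(i+1)r}-k_{ir}$, $0\le i<j$, and find
\[
|k_r-k_0|\le j^{-1}|jr|^H+C|jr|^H|r|^H.
\]
Now choose $j=\lceil|r|^{-H}\rceil$.
\end{proof}

\subsection{Linearization at the Boundary}

From now on $u\ge2$ and $J:=\lceil8\log u\rceil$. For a solution of~\eqref{sys} define
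\[
Z_r(p):=\frac{u}{\sigma\mu(y_r,p)}\Big(p\cdot X(y_r)^{-1/2}(x_r-\bar x(y_r))-S(y_r,p)\Big).
\]
Then $z_r\notin\cB(h)$ if and only if $\max_pZ_r(p)\ge0$.

\begin{lem}\label{lem:lin}
In the situation of Proposition~\ref{prop:man}(b), let $r\in[r_0+J,r_1]$ and $\ell_r=\ell_r(y_r,p)$. Then
\[
\big|Z_r(p)-u(\la\ell_r,W\ra-u)\big|\le C_K(h+u^{-1})\big(1+N_r(W-u\ell_r)^2\big).
\]
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:man}(b) with $k=h\ell(y_r,p)$. Then $N_0(w)=\sigma N$ with $N:=N_r(W-u\ell_r)$, and $p\cdot X^{-1/2}D\Phi(y_r,k)w=\mu\sigma(\la\ell_r,W\ra-u)$. After multiplication by $u/(\sigma\mu)$, the error is at most $C_K(hN^2+u(3/4)^JN+u^22^{-J})$. Finally $(3/4)^J\le u^{-2}$ and $2^{-J}\le u^{-3}$.
\end{proof}

Conditionally on an exit, $N$ will be of order one, although the noise itself is of order $u$. This is why the nonlinearity will not affect the exponent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
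\section{Estimates on the Deviations}\label{sec:main}

\subsection{Main Results}

We start~\eqref{sys} at a deterministic point with $|x_0-\bar x(y_0)|\le h$ and set
\[
\tau:=\inf\{s\ge J:\ (x_s,y_s)\notin\cB(h)\}.
\]
The waiting time $J$ is discussed in Remark~\ref{rem:wait}.

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass} there are $\eps_0,h_0,c_0,C>0$ and $\gamma=\gamma(H,m,n)$ such that for $\eps\le\eps_0$, $2\sigma\le h\le h_0$ and all $T>0$,
\[
\p(\tau\le T)\le CT\Big(\frac h\sigma\Big)^\gamma\exp\Big(-\frac{h^2}{2\sigma^2}\Big).
\]
If \eqref{D} holds or $u\eps^{1-H}\le c_0$, one can take $\gamma=m-2+1/H$.
\end{theorem}

For the exact asymptotics, let $\lambda_*:=u^{m-2+1/H}e^{-u^2/2}$ and define the exit rate
\begin{equation}\label{rate}
\lambda(y):=\frac{\mathcal P_{2H}\,\lambda_*}{2^{1/(2H)}(2\pi)^{m/2}}\int_\Sp\big|F_0(y)^\top X(y)^{-1/2}p\big|^{1/H}\diff p.
\end{equation}
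The function $\lambda/\lambda_*$ is Lipschitz and lies between two positive constants. Let $y^0$ solve the reduced equation
\[
\diff y^0_s=\eps g(\bar x(y^0_s),y^0_s)\diff s+\eps^HG\diff W_s,\qquad y^0_0=y_0.
\]

\begin{theorem}\label{thm:exact}
Consider any sequence of systems satisfying Assumption~\ref{ass} with the same $M_0$, such that $\eps\le\eps_0$, $h\to0$ and $u\to\infty$.
\begin{enumerate}
\item[(a)] Let $T/\log u\to\infty$. Suppose that \eqref{D} holds, or that $\eps T$ is bounded and $|G|u\eps^{1-H}\to0$. Then
\begin{equation}\label{exact}
\p(\tau\le T)=(1+o(1))\,\e\Big[1-\exp\Big(-\int_0^T\lambda(y^0_s)\diff s\Big)\Big].
\end{equation}
\item[(b)] If \eqref{D} holds or $u\eps^{1-H}\to0$, then $\int_0^\tau\lambda(y_s)\diff s$ converges in law to an exponential variable with mean one.
\end{enumerate}
\end{theorem}

Since $|G|u\eps^{1-H}=|\hat G|h\eps^{1-2H}$, the last condition in (a) always holds for $H\le1/2$. Both theorems follow from an estimate on one short time interval, to which we turn first.

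\subsection{Exit During a Short Time Interval}

Let $\Delta:=u^{-1/H}$ and $s\ge J$, and consider the event $\cA_s:=\{s\le\tau<s+\Delta\}$. We will condition on the noise up to a lag $L$ before $s$, where $u^{1/(1-H)}\le L\le u^{1+1/(1-H)}$. Put
\[
s_-:=s-L,\qquad s_0:=\max\{s_-,0\},\qquad L_0:=s-s_0.
\]
The relevant small quantities are
\[
\chi:=h+uL^{H-1}+u^{-(1-H)/4},\qquad\rho:=|G|u\eps^{1-H}.
\]

\begin{prop}\label{prop:local}
Fix $T_0\ge1$. In (b) and (c) the constants may depend on $T_0$.
\begin{enumerate}
\item[(a)] If $\chi$ is small, then $\p(\cA_s)\le C\Delta\lambda_*(u^2L)^n$.
\item[(b)] Suppose that \eqref{D} holds or $\eps L_0\le T_0$. If $\chi+\rho$ is small, then $\p(\cA_s)\le C\Delta\lambda_*$.
\item[(c)] Suppose in addition that $s\ge J+1$ and $\chi+\rho+|G|(\eps L_0)^H\to0$. Then, uniformly in $s$ and in $\cF_{s_-}$-measurable $\Theta$ with $|\Theta|\le1$,
\[
\e[\Theta;\cA_s]=\e\Big[\Theta\int_s^{s+\Delta}\lambda(y_r)\ind_{\{\tau>r\}}\diff r\Big]+o(\Delta\lambda_*).
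\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: A good event.} Let $\bar W:=\e[W\mid\cF_{s_-}]$ and
\begin{align*}
M&:=1+N_s(W)+L^{1-H}|\theta_s\bar W|_*+\sup_{t\ge1}t^{-3H/2}u|W|_{[s-\Delta t,s+\Delta t]},\\
M^+&:=M+\sup_{s-3L\le r\le s+1}N_r(W).
\end{align*}
The last two terms in $M$ are seminorms of $W$ with bounded means. This follows from Lemma~\ref{lem:memory} for the first, and from self-similarity and a dyadic sum for the second. Hence
\[
\p(M>x)\le Ce^{-cx^2},\qquad\p(M^+>x)\le CLe^{-cx^2}.
\]
For $k$ in the range of $I-Q_{s_-}$ we have $M^+(W+k)\le C_1(M^+(W)+\|k\|)$. Fix $R\ge4C_1$ so large that $\cG:=\{M^+\le Ru\}$ satisfies $\p(\cG^c)\le e^{-u^2}$. This probability is negligible in all three claims.

On $\cG\cap\{\tau>s_-\}$, Proposition~\ref{prop:man}(b) applies with $r_1=s+1$. We take $r_0=s_--J$ if $s_-\ge2J$, and $r_0=0$ otherwise. Thus $|x_r-\bar x(y_r)|\le Ch$ on $[s_0,s+1]$, and Lemma~\ref{lem:lin} holds for $\max\{s_-,J\}\le r\le s+1$.

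We remove the distant past from the optimal control by setting
\[
\hat\ell=\hat\ell(y,p):=\frac{(I-Q_{s_-})\ell_s(y,p)}{\|(I-Q_{s_-})\ell_s(y,p)\|}.
\]
Since $\la(I-Q_{s_-})\ell_s,W\ra=\la\ell_s,W-\bar W\ra$, Lemmas~\ref{lem:memory} and~\ref{lem:opt}(i) give
\begin{equation}\label{hatl}
u\|\hat\ell-\ell_s\|\le C\chi,\qquad u|\la\hat\ell-\ell_s,W\ra|\le C\chi M.
\end{equation}
They also show that $y\mapsto\la\hat\ell,W\ra$ has size and Lipschitz constant at most $CM$.

Let $p_*$ be a measurably chosen maximizer of $Z_s$. We claim that on $\cA_s\cap\cG$,
\begin{equation}\label{apriori}
\tfrac34u\le\la\hat\ell(y,p),W\ra\le Cu\qquad\text{if }|p-p_*|\le u^{-1}\text{ and }|y-y_s|\le u^{-2}.
\end{equation}
On this event $Z_r(p')/u=\la\ell_r(y_r,p'),W\ra-u+\Onot(\chi u)$ for all $r\in[s,s+\Delta]$ and $p'\in\Sp$. As $|y_r-y_s|\le C/u$, Lemma~\ref{lem:opt}(i),(ii) shows that the pairing varies by $\Onot(1)$ in $r$. Since $\max Z_\tau\ge0$, we get $Z_s(p_*)\ge-C\chi u^2$, that is, $\la\ell_s(y_s,p_*),W\ra\ge u-C\chi u$. Lemma~\ref{lem:opt}(i) and~\eqref{hatl} now give~\eqref{apriori}.\medskip

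\emph{Step 2: Change of variables.} For $y\in\R^n$, $p\in\Sp$ and $v\in\R$ define
\[
W':=W+\kappa u\,\hat\ell(y,p),\qquad\kappa u:=u+\frac vu-\la\hat\ell(y,p),W\ra,
\]
so that $\la\hat\ell,W'\ra=u+v/u$. We write $y'_r$, $Z'_r$ and $p'_*$ for the quantities computed from $W'$. The passage from $W$ to $W'$ does not change $\Theta$, $z_{s_0}$ or the event $\{\tau>s_-\}$.

Let $\omega_j$ be the volume of the unit ball in $\R^j$, with $\omega_0=1$, and let $c_u\sim\omega_{m-1}u^{1-m}$ be the measure of the cap $\{p\in\Sp:|p-p_*|\le1/u\}$. Put $\varrho(y):=\omega_n^{-1}u^{2n}\ind_{\{|y|\le u^{-2}\}}$ and
\[
\mathcal I(p,v):=\int_{\R^n}\varrho(y-y'_s)\,\ind\big\{W'\in\cA_s\cap\cG,\ |p-p'_*|\le u^{-1},\ |\la\hat\ell,W\ra|\le u/4\big\}\diff y.
\]
We insert the identity $1=c_u^{-1}\iint\varrho(y-y_s)\ind_{\{|p-p_*|\le1/u\}}\diff y\diff p$ into $\e[\Theta;\cA_s\cap\cG]$. Fix $(y,p)$. If $u+v/u$ is replaced by an independent standard normal variable, then $W'$ has the law of $W$ and is independent of $\la\hat\ell,W\ra$. With $\pi_u:=\p(|\la\hat\ell,W\ra|\le u/4)$, which tends to one, we therefore have
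\begin{equation}\label{cov}
\e[\Theta;\cA_s\cap\cG]=\frac{e^{-u^2/2}}{\sqrt{2\pi}\,u\,c_u\pi_u}\int_\Sp\int_\R e^{-v-v^2/(2u^2)}\,\e[\Theta\,\mathcal I(p,v)]\diff v\diff p.
\end{equation}
The factor in front is asymptotic to $\Delta\lambda_*/(\sqrt{2\pi}\,\omega_{m-1})$. By~\eqref{apriori} applied to $W'$, wherever the integrand of $\mathcal I$ is nonzero we have
\begin{equation}\label{support}
-u^2/4\le v\le Cu^2,\qquad\tfrac12\le\kappa\le C,\qquad\tau>s_-,\qquad M^+(W)\le Cu.
\end{equation}

\emph{Step 3: The slow variable.} We estimate
\[
\fm:=\int\varrho(y-y'_s)\diff y\ \ge\ \mathcal I(p,v),
\]
keeping in mind that $y'_s$ depends on $y$. Assume that $\tau>s_-$, $M^+\le Cu$ and $|v|\le Cu^2$. Then $\kappa$ is bounded and Lipschitz in $y$, and $M^+(W')\le Cu$ for every $y$. As in Step~1, all the corresponding solutions stay within $Ch$ of the slow manifold on $[s_0,s]$. The slow equation gives $|y'_s-y_{s_0}|\le CL$, so that
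\begin{equation}\label{mcrude}
\fm\le C(u^2L)^n.
\end{equation}

Under \eqref{D} we have $\fm=1$. Now let $\eps L_0\le T_0$. The added control $\sigma\kappa u\hat\ell$ has the form $(I-Q_{s_-})\theta_{-s}l^y$, where $y\mapsto l^y\in E^*$ has size and Lipschitz constant $\Onot(h)$. For any $l\in E^*$ and $r\in[s_0,s]$, Lemma~\ref{lem:memory} shows that $k:=(I-Q_{s_-})\theta_{-s}l$ satisfies
\[
|k_r-k_{s_0}|\le C\|l\|_{E^*}\big(1+L_0^{2H-1}+L^{H-1}L_0^H\big)\le C\|l\|_{E^*}(1+L_0^{2H-1}).
\]
Moreover $h|\hat G|(1+L_0^{2H-1})\le C(h+\rho)$, because $L_0^{2H-1}$ is at most $1$ for $H\le1/2$ and at most $C\eps^{1-2H}$ for $H>1/2$. Let $\eta_r$ be the maximal distance on $[s_0,r]$ between the slow components belonging to two parameters $y$ and $\tilde y$. The slow equation and Proposition~\ref{prop:man}(c) yield
\[
\eta_r\le C\eps\int_{s_0}^r\big(\eta_{r'}+h|y-\tilde y|\big)\diff r'+C(h+\rho)|y-\tilde y|.
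\]
By Gronwall's inequality, $y\mapsto y'_s$ has a Lipschitz constant $\vartheta\le C(h+\rho)$. If $\vartheta<1$, this map has a fixed point. The set $\{y:|y-y'_s|\le u^{-2}\}$ then lies between the balls of radii $u^{-2}/(1\pm\vartheta)$ around it. Hence, in the situation of (b),
\begin{equation}\label{mfine}
\fm=1+\Onot(h+\rho).
\end{equation}

Let $y^\circ$ be the value at time $s$ of the solution of $\dot y=\eps g(\bar x(y),y)$ started from $y_{s_0}$ at time $s_0$. It is $\cF_{s_-}$-measurable. Under \eqref{D} we have $y'_s=y^\circ$. For $\eps L_0\le T_0$, the same bounds and Gronwall's inequality give
\begin{equation}\label{ycirc}
|y'_s-y^\circ|\le C\Big(h+\rho+|G|\eps^H\sup_{s_0\le r\le s}|W_r-W_{s_0}|\Big).
\end{equation}
Both statements hold also for $y_s$ in place of $y'_s$.\medskip

\emph{Step 4: Expansion of $Z'$.} Assume~\eqref{support}, $W'\in\cG$ and $|y-y'_s|\le u^{-2}$. For $\max\{s_-,J\}\le r\le s+1$ and $p'\in\Sp$ put $\ell':=\ell_r(y'_r,p')$ and $\fd:=u(\ell'-\hat\ell)$. Since $\ell'$ and $\hat\ell$ are unit vectors,
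\[
u(\la\ell',W'\ra-u)=v+\la\fd,W\ra-\tfrac\kappa2\|\fd\|^2,\qquad W'-u\ell'=W-\fd+\Big(\frac vu-\la\hat\ell,W\ra\Big)\hat\ell.
\]
Lemma~\ref{lem:lin} therefore gives
\begin{equation}\label{exp1}
Z'_r(p')=v+\la\fd,W\ra-\tfrac\kappa2\|\fd\|^2+\Onot\Big(\chi\big(N_r(W)^2+M^2+\|\fd\|^2+v^2/u^2\big)\Big).
\end{equation}

Let $r_*:=u^{-1/(4H)}$, so that $r_*^{1-H}\le r_*^{H(1-H)}\le\chi$. Consider $r=s+\Delta t$ with $|r-s|\le r_*$, and suppose that $|t|\le1$ or $M\le u^{1/2}$. We introduce
\[
q:=u(p'-p),\qquad b':=b(y,p'),\qquad B_t:=u(W_{s+\Delta t}-W_s),\qquad\cN_y:=X(y)^{-1/2}D\Phi(y,0)\theta_sW.
\]
Then $B$ is an fBm, $|B_t|\le M(1+|t|^{3H/2})$ and $|\cN_y|\le CM$. Since $|t|^H\le u$, we have $|W'_r-W'_s|\le|B_t|/u+\kappa|t|^H\le C(1+|t|^H)$. Together with $u|r-s|=|t|^H|r-s|^{1-H}$ this gives
\[
u|y'_r-y|\le u^{-1}+Cu|r-s|+Ch|W'_r-W'_s|\le C\chi(1+|t|^H).
\]
Now decompose
\begin{align*}
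\fd/u={}&\big(\ell_r(y'_r,p')-\ell_r(y,p')\big)+\big(\ell_r(y,p')-\ell_s(y,p')\big)\\
&+\big(\ell_s(y,p')-\ell_s(y,p)\big)+\big(\ell_s(y,p)-\hat\ell\,\big).
\end{align*}
We apply Lemma~\ref{lem:opt}(i) to the first and third terms, Lemma~\ref{lem:opt}(ii) to the second, and~\eqref{hatl} to the fourth. With $\fd^0:=\theta_{-s}U_yq+u\,\iota_{s,r}b'$ we obtain
\[
\|\fd-\fd^0\|\le C\chi(1+|q|+|t|^H),\qquad|\la\fd-\fd^0,W\ra|\le C\chi M(1+|q|+|t|^{3H/2}).
\]
By Lemma~\ref{lem:opt}(iii), $\|\fd^0\|^2=|q|^2+|b'|^2|t|^{2H}+\Onot(\chi|q||t|^H)$. Thus~\eqref{exp1} becomes
\begin{equation}\label{exp2}
\begin{aligned}
Z'_{s+\Delta t}(p')={}&v+q\cdot\cN_y+b'\cdot B_t-\tfrac\kappa2\big(|q|^2+|b'|^2|t|^{2H}\big)\\
&+\Onot\Big(\chi\big(M^2+v^2/u^2+|q|^2+|t|^{2H}+M|t|^{3H/2}\big)\Big).
\end{aligned}
\end{equation}

\emph{Step 5: Proof of (a) and (b).} Suppose that the integrand of $\mathcal I$ is nonzero and that $v\le0$, so that $v^2/u^2\le|v|/4$. There are $t\in[0,1]$ and $p'\in\Sp$ with $Z'_{s+\Delta t}(p')\ge0$. For small $\chi$, \eqref{exp2} and $\kappa\ge1/2$ imply $|v|+|q|^2\le CM^2$. Subtracting~\eqref{exp2} at $t$ from~\eqref{exp2} at $0$, we get
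\[
Z'_s(p')\ge-C(M+\chi M^2).
\]
On the other hand $|p'_*-p|\le1/u$, so~\eqref{exp2} also gives
\[
Z'_s(p')\le Z'_s(p'_*)\le v+C(M+\chi M^2).
\]
We conclude that
\begin{equation}\label{dom}
\mathcal I(p,v)=0\quad\text{unless}\quad v\ge-C(M+\chi M^2).
\end{equation}
For small $\chi$ the variable $\exp(C(M+\chi M^2))$ is bounded in $L^2$. Claims (a) and (b) now follow from~\eqref{cov}, together with~\eqref{mcrude} and~\eqref{mfine} respectively.\medskip

\emph{Step 6: Proof of (c).} Let $\cN$ be the projection of $\cN_{y^\circ}$ onto $p^\perp$. Put $b:=b(y^\circ,p)$, $Y_t:=b\cdot B_t-\frac12|b|^2|t|^{2H}$ and
\[
\mathcal I^\circ:=\ind\Big\{\tau>s_-,\ |\cN|\le1,\ \sup_{t\le0}Y_t<-v-\tfrac12|\cN|^2\le\sup_{t\le1}Y_t\Big\}.
\]
Given $\cF_{s_-}$, the point $y^\circ$ is fixed and $(\cN,B)$ is Gaussian. By Lemma~\ref{lem:memory} and its proof, the contributions of $\bar W$ to $\cN_y$ and to $B_t$ tend to zero in $L^2$, with the supremum over $y$ and over bounded $t$ inside the norm. By Lemma~\ref{lem:opt}(iii), the covariance of $\cN_y$ and $B_t$ tends to zero uniformly in $y$. Conditioning does not increase the variances of increments of $B$, which gives tightness. Hence the conditional law of $(\cN,B)$ converges in probability to that of a standard normal vector in $p^\perp$ and an independent fBm.

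We show that
\begin{equation}\label{L1}
\int_\Sp\int_\R e^{-v}\,\e|\mathcal I-\mathcal I^\circ|\diff v\diff p\to0.
\end{equation}
Both $\mathcal I$ and $\mathcal I^\circ$ are bounded, satisfy~\eqref{dom} and vanish on $\{\tau\le s_-\}$. By the Cauchy--Schwarz inequality it suffices to fix a large $K$ and to work on the set where
\[
|v|\le K,\quad M\le K,\quad M^+\le u^{1/4},\quad\sup_{s_0\le r\le s}|W_r-W_{s_0}|\le KL_0^H,\quad\tau>s_-.
\]
On this set, uniformly in $y$, we have $\kappa\to1$, and eventually $|\la\hat\ell,W\ra|\le u/4$ and $W'\in\cG$. By Step~3, $\fm\to1$, and every $y$ with $\varrho(y-y'_s)\ne0$ satisfies $y=y^\circ+o(1)$. Fix such a $y$.

First, there is no exit at a time $r\le s-r_*$. Indeed $(I-Q_{s-r_*})\ell'=0$ for such $r$. Hence Lemma~\ref{lem:opt}(ii) and~\eqref{innov} give
\[
\|\fd\|\ge u\|(I-Q_{s-r_*})\hat\ell\,\|\ge u\|(I-Q_{s-r_*})(\ell_s-\ell_{s-r_*})\|\ge cur_*^H=cu^{3/4}.
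\]
Since $|\la\fd,W\ra|\le CuM^+\le Cu^{5/4}$, formula~\eqref{exp1} shows that $Z'_r(p')\le-cu^{3/2}$.

Next let $|r-s|\le r_*$. By~\eqref{exp2},
\[
Z'_{s+\Delta t}(p')\le C_K-c(|q|^2+|t|^{2H}),
\]
and the function
\[
Z^\circ(t,q):=v+q\cdot\cN-\tfrac12|q|^2+Y_t,\qquad t\in\R,\ q\in p^\perp,
\]
obeys the same bound. So only bounded $(t,q)$ matter for the suprema of $Z'$ and $Z^\circ$. For these, $q$ is within $\Onot(1/u)$ of $p^\perp$, and~\eqref{exp2} gives $Z'=Z^\circ+o(1)$ uniformly. In particular $u(p'_*-p)=\cN+o(1)$, and
\[
\max_{p'}Z'_{s+\Delta t}(p')=v+\tfrac12|\cN|^2+Y_t+o(1).
\]
Thus the indicator in $\mathcal I$ equals $\mathcal I^\circ$, with two possible exceptions. Either $v$ is within $o(1)$ of an endpoint of the interval in the definition of $\mathcal I^\circ$, or $|\cN|=1+o(1)$. The first set has vanishing Lebesgue measure and the second has vanishing probability. This proves~\eqref{L1}.

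Integration in $v$ gives
\[
\int_\R e^{-v}\mathcal I^\circ\diff v=\ind_{\{\tau>s_-\}}\ind_{\{|\cN|\le1\}}e^{|\cN|^2/2}\Big(\sup_{t\le1}e^{Y_t}-\sup_{t\le0}e^{Y_t}\Big).
\]
This variable is at most $e^{CM}$, and on $\{M\le K\}$ it depends on $B$ only through a bounded time interval. By the convergence of the conditional law and Lemma~\ref{lem:pick}, its conditional expectation given $\cF_{s_-}$ equals
\[
\ind_{\{\tau>s_-\}}\,\omega_{m-1}(2\pi)^{-(m-1)/2}\,\mathcal P_{2H}\big(|b|/\sqrt2\big)^{1/H}
\]
up to an error that vanishes in $L^1$. By~\eqref{cov} and~\eqref{rate},
\[
\e[\Theta;\cA_s]=\Delta\,\e[\Theta\lambda(y^\circ);\tau>s_-]+o(\Delta\lambda_*).
\]
Finally, (a) implies $\p(s_-<\tau\le s+\Delta)\le CL\lambda_*(u^2L)^n\to0$. By~\eqref{ycirc}, $\sup_{s\le r\le s+\Delta}|y_r-y^\circ|\to0$ in probability on $\{\tau>s_-\}$. This gives (c). The argument applies along every sequence of $s$ and $\Theta$, so the error is uniform.
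\end{proof}

\subsection{Back to the Whole Time Interval}

We use two choices of the lag,
\[
L_1:=u^{1+1/(1-H)},\qquad L_2:=\min\big\{L_1,(u^{1/(1-H)}/\eps)^{1/2}\big\}.
\]
The second is admissible if $u\eps^{1-H}\le1$. They satisfy
\[
uL_1^{H-1}=u^{H-1},\qquad uL_2^{H-1}\le u^{H-1}+(u\eps^{1-H})^{1/2},\qquad\eps L_2\le(u\eps^{1-H})^{1/(2-2H)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After enlarging $C$ we may assume that $u$ is large. We may also assume $T\ge J$, and we cover $[J,T]$ by at most $2T/\Delta$ intervals of length $\Delta$. Proposition~\ref{prop:local}(a) with $L=L_1$ gives the general bound. Proposition~\ref{prop:local}(b) gives $\gamma=m-2+1/H$, with $L=L_1$ under \eqref{D} and with $L=L_2$, $T_0=1$ if $u\eps^{1-H}\le c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Passing to subsequences, we may assume that one of three cases occurs.
\begin{enumerate}
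\item[1)] \eqref{D} holds. We take $L=L_1$.
\item[2)] $u\eps^{1-H}\to0$. We take $L=L_2$, so that $\eps L\to0$.
\item[3)] $\eps T$ is bounded, $\rho\to0$ and $u\eps^{1-H}$ is bounded below. Then $G\to0$, and $T\le Cu^{1/(1-H)}$ implies $T\lambda_*\to0$. We take $L=L_1$ and note that $L_0\le T$ for $s\le T$.
\end{enumerate}
The third case arises only in part (a). In each case Proposition~\ref{prop:local}(c) applies for $J+1\le s\le T$.

Let $\Lambda_r:=\int_0^r\lambda(y_s)\diff s$ and $\Lambda^0_r:=\int_0^r\lambda(y^0_s)\diff s$, extended by zero to $r<0$. For $r\in[J+i\Delta,J+(i+1)\Delta)$, $i\in\mathbb Z$, write $\underline r:=J+i\Delta-L$. We sum Proposition~\ref{prop:local}(c) over these intervals. The times before $J+1$ and the last interval contribute $\Onot(J\lambda_*)$ by Proposition~\ref{prop:local}(b). Hence, if $T/\log u\to\infty$ and $\Theta$ is adapted and uniformly bounded,
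\begin{equation}\label{comp}
\e[\Theta_{\underline\tau};\tau\le T]=\e\int_0^{T\wedge\tau}\Theta_{\underline r}\diff\Lambda_r+o(T\lambda_*).
\end{equation}

(b) Take $T=K/\lambda_*$ with $K$ fixed. The choice $\Theta=1$ gives
\begin{equation}\label{tight}
\p(\tau>K/\lambda_*)\le C/K+o(1).
\end{equation}
Next take $\Theta_r=e^{-\vartheta\Lambda_r}$ with $\vartheta>0$. Since $L\lambda_*\to0$, we obtain
\[
\e[e^{-\vartheta\Lambda_\tau};\tau\le T]=\vartheta^{-1}\e\big[1-e^{-\vartheta\Lambda_{T\wedge\tau}}\big]+o(1).
\]
Letting $K\to\infty$ and using~\eqref{tight}, we find $\e e^{-\vartheta\Lambda_\tau}\to1/(1+\vartheta)$, as claimed.

(a) Under \eqref{D} we have $y=y^0$. Otherwise $\eps T$ is bounded. By Proposition~\ref{prop:man}(b) on $[0,J]$ and the definition of $\tau$, we have $|x-\bar x(y)|\le Ch$ on $[0,\tau]$ with probability $1-o(1)$. Gronwall's inequality then gives $|y-y^0|\le Ch$ on $[0,T\wedge\tau]$. In either case we may replace $\Lambda$ by $\Lambda^0$ in~\eqref{comp}. We may also assume that $T\lambda_*$ has a limit in $[0,\infty]$.

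If the limit is zero, \eqref{comp} with $\Theta=1$ first gives $\p(\tau\le T)\to0$, and then $\p(\tau\le T)\sim\e\Lambda^0_T$. This is~\eqref{exact}. If the limit is infinite, both sides of~\eqref{exact} tend to one by~\eqref{tight}. If it is finite and positive and \eqref{D} holds, the claim follows from (b), because $\p(\tau\le T)=\p(\Lambda_\tau\le\Lambda_T)$.

It remains to treat case 2) with a finite positive limit. Consider the continuous martingale $\mathcal M_r:=\e[e^{-\Lambda^0_T}\mid\cF_r]$. The variables $e^{-\Lambda^0_T}$ are uniformly bounded and uniformly Lipschitz functionals of the fBm $\eps^HW_{\cdot/\eps}$ on a fixed bounded interval. By the Arzel\`a--Ascoli theorem they form a relatively compact subset of $L^2$. By Doob's inequality, the martingales $\mathcal M_{\cdot/\eps}$ are therefore equicontinuous in probability. As $\eps L\to0$, it follows that $\sup_{0\le r\le T}|\mathcal M_r-\mathcal M_{\underline r}|\to0$ in probability.

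We apply~\eqref{comp} to $\Theta_r=e^{\Lambda^0_r}\mathcal M_r$ and remove the underlines. Optional stopping gives
\[
\e\big[e^{\Lambda^0_\tau-\Lambda^0_T};\tau\le T\big]=\e\big[e^{-\Lambda^0_T}\big(e^{\Lambda^0_{T\wedge\tau}}-1\big)\big]+o(1).
\]
After cancellation this reads $\p(\tau>T)=\e e^{-\Lambda^0_T}+o(1)$, which proves~\eqref{exact}.
\end{proof}

\subsection{Comparison with Earlier Estimates}

Take $m=1$ and $y_s=\eps s$ as in~\cite{EKN}, and let $\alpha(t):=\int_0^tA(y)\diff y$. By~\eqref{Xfrozen} and~\eqref{rate}, the probability of an exit before the slow time $t\gg\eps\log u$ is asymptotic to $1-e^{-\Lambda}$, where
\[
\Lambda=(1+\Onot(\eps))\sqrt{\frac2\pi}\,\frac{\mathcal P_{2H}}{\Gamma(2H+1)^{1/(2H)}}\,\frac{|\alpha(t)|}{\eps}\Big(\frac h\sigma\Big)^{1/H-1}\exp\Big(-\frac{h^2}{2\sigma^2}\Big).
\]
So the correct power in~\eqref{old} is $u^{1/H-1}$, and for $\cB(h)$ the loss in the exponent disappears. For $H=1/2$ we recover the constant that Berglund and Gentz found for the linear equation~\cite[Theorem~3.1.6]{BG06}.

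In general, the covariance ellipsoid $\mathcal E(h):=\{|X(y)^{-1/2}(x-\bar x(y))|<h\}$ lies between $\cB(h-Ch^2)$ and $\cB(h+Ch^2)$. The proofs are unaffected by a bounded change of $J$ or by doubling the initial distance. Hence Theorem~\ref{thm:upper} holds for $\mathcal E(h)$ with exponent $(1-\Onot(h))u^2/2$ in every dimension, and Theorem~\ref{thm:exact} holds for $\mathcal E(h)$ if $h^3/\sigma^2\to0$. For the linearized equations studied in~\cite{EKN}, $\Phi$ is linear in $k$ and $\cB(h)=\mathcal E(h)$. In that case only the ratio $u$ matters, and $h$ need not be small.

\begin{rem}\label{rem:wait}
The waiting time cannot be dropped in general. For $\diff x=-3x\diff s+\sigma\diff W$ and $x_0=0$, the variance of $x_s$ is $\sigma^2X(1+e^{-6s}-2e^{-3s}\mathrm{r}(s))$, where $\mathrm r$ is the stationary correlation function. If $H<1/2$, then $\mathrm r(s)<0$ for large $s$~\cite{CKM}. The variance thus overshoots its limit, and early exits have an exponent smaller than $u^2/2$. This does not happen for the scalar linear equation of~\cite{EKN}, where $H>1/2$ and the variance stays below $\sigma^2X$. There, Piterbarg's inequality~\cite[Theorem~8.1]{Piterbarg} bounds the probability of an exit during $[0,J]$ by $CJu^{1/H-1}e^{-u^2/2}$, so~\eqref{exact} also holds without a waiting time.
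\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: The Memory Condition is Sharp}\label{sec:ex}

Let $H>1/2$ and $0\le\nu\le1/4$, and consider
\begin{equation}\label{exsys}
\diff x_s=-a(y_s)x_s\diff s+\eps^H\diff W_s,\qquad\diff y_s=\eps^H\diff W_s,\qquad a(y):=3(1+\nu\cos y),
\end{equation}
with $x_0=y_0=0$ and the drift cut off for $|x|>1$. Assumption~\ref{ass} holds with $\sigma=\eps^H$ and $F=G=\hat G=1$. We choose $T=1/\eps$ and $h=\rho\,\eps^{2H-1}$ with $\rho>0$ fixed. Then $h\to0$ and $u\to\infty$ as $\eps\to0$, while $|G|u\eps^{1-H}=\rho$.

\begin{theorem}\label{thm:example}
Let $n_t$ be the centered normal density with variance $t^{2H}$, and put $\mu_t:=\rho\,3^{H-1}Ht^{2H-1}/\sqrt{H\Gamma(2H)}$. For every sufficiently small $\rho>0$, the system~\eqref{exsys} satisfies, as $\eps\to0$,
\begin{equation}\label{exformula}
\p(\tau\le T)\sim T\int_0^1\int_\R\lambda(y)\,n_t\big(y-\mu_t(1+\nu\cos y)^{H-1}\big)\diff y\diff t.
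\end{equation}
For each such $\rho$ and all small $\nu>0$, formula~\eqref{exact} fails: the ratio of $\p(\tau\le T)$ to the expectation in~\eqref{exact} tends to a limit smaller than one.
\end{theorem}
\begin{proof}
Here $D\Phi(y,0)w=\int_{-\infty}^0e^{a(y)r}\diff w_r$ and $X(y)=H\Gamma(2H)a(y)^{-2H}$, so $\lambda(y)$ is proportional to $1+\nu\cos y$. We use the proof of Proposition~\ref{prop:local} with $L=L_1$ and $s\le T$. Then $s_-<0$ and $\chi\to0$. For small $\rho$, Steps 1--5 apply unchanged, with $\fm\le2$.

Let $\eps s\to t\in(0,1]$. The path $\eps^Hu\,\theta_s\iota_{0,s}1$ is $r\mapsto\frac\rho2\eps^{2H-1}(|s+r|^{2H}-|r|^{2H})$. It converges in $E$ to the linear path with slope $\rho Ht^{2H-1}$. By~\eqref{hatl} and Lemma~\ref{lem:opt}(i), uniformly in $y$ and $p=\pm1$,
\begin{equation}\label{shift}
\eps^Hu\la\hat\ell(y,p),\iota_{0,s}1\ra\to p\,\mu_t(1+\nu\cos y)^{H-1}.
\end{equation}
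The slow variable is explicit, $y'_s=\eps^HW_s+\kappa\,\eps^Hu\la\hat\ell,\iota_{0,s}1\ra$.

In Step~6 we have $\cN=0$, and we no longer replace $y$ by $y^\circ$. Let $\mathcal I^\circ_y$ be $\mathcal I^\circ$ with $b=b(y,p)$. The fixed point of $y\mapsto y'_s$ moves by $o(1)$ as $v$ ranges over a bounded interval. Hence the argument for~\eqref{L1} shows that, for bounded $v$, we may replace $\mathcal I$ by
\[
\int\varrho(y-y'_s)\,\mathcal I^\circ_y\diff y.
\]
On $\cG$ we have $\fm\le2$ and $|y'_s|\le\eps^H|W_s|+C$, so large $|y|$ contribute uniformly little to its expectation. The event $\cG^c$ is negligible because $\fm\le Cu^2(\eps^H|W_s|+M)$ always.

For fixed $(y,p,v)$ the pair $(y'_s,B)$ is Gaussian. The mean of $y'_s$ has the limit~\eqref{shift}, its variance tends to $t^{2H}$, and its covariance with $B$ is $\Onot(\Delta+1/u)$ locally uniformly. Conditioning on $y'_s$ and using Lemma~\ref{lem:pick}, we obtain from~\eqref{cov} and~\eqref{dom} that
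\[
\p(\cA_s)=\frac\Delta2\sum_{p=\pm1}\int_\R\lambda(y)\,n_t\big(y-p\mu_t(1+\nu\cos y)^{H-1}\big)\diff y+o(\Delta\lambda_*).
\]
The two terms are equal by symmetry. Summing over $s$ gives~\eqref{exformula} by dominated convergence, in view of Proposition~\ref{prop:local}(b).

Since $T\lambda_*\to0$, the expectation in~\eqref{exact} is asymptotic to the right-hand side of~\eqref{exformula} with $\mu_t$ replaced by zero. Up to a common positive factor, the difference of the two expressions is
\[
\int_0^1\int_\R(1+\nu\cos y)\Big[n_t\big(y-\mu_t(1+\nu\cos y)^{H-1}\big)-n_t(y)\Big]\diff y\diff t.
\]
It vanishes at $\nu=0$, where its derivative in $\nu$ is
\[
\int_0^1e^{-t^{2H}/2}\big(\cos\mu_t+(1-H)\mu_t\sin\mu_t-1\big)\diff t.
\]
This is negative for small $\rho$, because $1-H<\frac12$ and $\frac12\mu\sin\mu\le1-\cos\mu$ for $0<\mu<\pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
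\section{Outlook}\label{sec:out}

Beyond the memory threshold, Theorem~\ref{thm:upper} still gives an upper bound with exponent $u^2/2$, but we have computed the prefactor only for the system~\eqref{exsys}. It would be interesting to have a general version of~\eqref{exformula}. We also do not know whether the condition $u\eps^{1-H}\to0$ in Theorem~\ref{thm:exact}(b), which concerns exponentially long times, is necessary.

We have assumed more smoothness than~\cite{EKN}, a single Hurst parameter, and additive noise in the slow equation. With several Hurst parameters, we expect the process $Y$ of Lemma~\ref{lem:pick} to be replaced by a sum of independent processes with different scalings. Finally, our estimates require uniform hyperbolicity and do not cover the approach to a bifurcation of the fast subsystem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
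\appendix
\section{Construction of the Controlled Slow Manifold}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:man}]
We use the graph transform in the coordinates $\xi=x-x^*(y)$ and $y$. By the implicit function theorem, the derivatives of $x^*$ of orders one to three are bounded.

\emph{Invariant graphs.} Let $(\mathcal X,\mathcal Y)$ be the time-one map for a driver $w$ in place of $\sigma W$. For $\eps=0$ and $w=0$ we have $\mathcal Y=y$, $\mathcal X(0,y)=0$ and $\partial_\xi\mathcal X(0,y)=e^{A(y)}$. With $\varpi:=|\xi|+\eps+[w]_{[0,1]}$, (F2) gives
\begin{equation}\label{cone}
|\partial_\xi\mathcal X|\le\tfrac18+C\varpi,\qquad|\partial_y\mathcal X|+|\partial_\xi\mathcal Y|+|\partial_y\mathcal Y-I|\le C\varpi,
\end{equation}
and $|\mathcal X(0,y)|\le C(\eps+[w]_{[0,1]})$. Fix a small $\delta$, and let $\eps$ and $[w]_{[0,1]}$ be much smaller than $\delta$. Then the map preserves the strip $|\xi|\le\delta$. It sends $1$-Lipschitz graphs $\xi=\psi(y)$ in the strip onto such graphs, because $y\mapsto\mathcal Y(\psi(y),y)$ is a small Lipschitz perturbation of the identity. It also reduces the distance in the $\xi$-direction between a point of the strip and such a graph by a factor of at least two.

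Let $\cT^{(j)}$, $j\ge0$, be maps of this kind, where $\cT^{(j)}$ acts from time $-j-1$ to time $-j$. The images of $\{\xi=0\}$ under $\cT^{(0)}\circ\dots\circ\cT^{(j)}$ converge uniformly to a graph. It consists exactly of the points that have a backward orbit in the strip. For the driver $k$, the height and slope of the graph are $\Onot(\eps+\|k\|)$ by~\eqref{cone}. By (F2), the solutions through it satisfy $|\xi|\le C(\eps+\|k\|)\le\delta$ at all real times. This defines $\Phi$ and gives $\bar x=x^*+\Onot(\eps)$ in $\mathcal C^1$.

\emph{Dependence on parameters.} Suppose that the maps depend on a parameter $a$ in a convex subset of a finite-dimensional space, and that
\begin{equation}\label{param}
|\partial_z^i\partial_a^l\cT^{(j)}|\le C2^{jl},\qquad1\le i+l\le2.
\end{equation}
We claim that the limit graph has bounded and Lipschitz first derivatives in $(y,a)$, with uniform constants.

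To see this, regard $K'2^ja$ as an additional slow variable at time $-j$. It is halved in each step. For a large constant $K'$ the extended maps satisfy~\eqref{cone} with errors $\Onot(\delta)$ and with $I$ replaced by $\mathrm{diag}(I,\frac12I)$. The map $\mathcal R$ induced on the slow variables by a $1$-Lipschitz graph $\psi$ thus has an inverse with derivative of norm at most $2+C\delta$. Hence the image graph $\tilde\psi$, defined by $\tilde\psi\circ\mathcal R=\mathcal X(\psi,\cdot)$, is again $1$-Lipschitz. Differentiating this relation twice yields
\[
\sup|\partial^2\tilde\psi|\le(\tfrac18+C\delta)(2+C\delta)^2\sup|\partial^2\psi|+C\le\tfrac34\sup|\partial^2\psi|+C.
\]
So the approximating graphs have uniformly bounded second derivatives. They therefore converge in $\mathcal C^1$, and the claim follows.

(a) Apply the claim to the drivers $k+a_1k_1+a_2k_2$ with unit vectors $k_1,k_2\in\cH$. This gives the regularity of $\Phi$ in $(y,k)$. Next fix $j$ and a path $w$ with $|w|_{[-j-1,-j]}\le2^j$. Use the driver $k+a_1k_1$, and add to $\cT^{(j)}$ its derivative in the direction $w$ multiplied by a very small parameter $a_0$. By the second part of (F2), condition~\eqref{param} holds. Thus the partial derivative $D_j\Phi(y,k)w$ with respect to the driver on $[-j-1,-j]$ has size and Lipschitz constant at most $C2^{-j}|w|_{[-j-1,-j]}$. The same bounds hold for the approximating graphs, so $D\Phi=\sum_jD_j\Phi$. This proves (a).

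(b) The graph of $\bar x$ is invariant for $w=0$. Hence each unit step multiplies $|x-\bar x(y)|$ by at most $\frac12$ and adds at most $C_Kh$. Together with (F2) at intermediate times, this gives the first claim.

For the second, use the driver $k+aw/N_0(w)$ on $[-J,0]$, where $0\le a\le N_0(w)$, and the driver $k$ before time $-J$. These drivers have size at most $C_Kh$ on each unit interval. Condition~\eqref{param} holds because $[w]_{[-j-1,-j]}\le(3/2)^{j+1}N_0(w)$. Let $\hat x(a)$ be the $x$-coordinate of the limit graph above $y_r$. By Taylor's formula,
\[
\hat x(N_0(w))=\Phi(y_r,k)+\sum_{j<J}D_j\Phi(y_r,k)w+\Onot(N_0(w)^2).
\]
The terms with $j\ge J$ sum to $\Onot((3/4)^JN_0(w))$. For $a=N_0(w)$ the driver on $[-J,0]$ is $\sigma\theta_rW$. At time $r-J$ the solution is within $C_Kh$ of the corresponding graph, so $|x_r-\hat x(N_0(w))|\le C_K2^{-J}h$.

(c) By~\eqref{cone} and (F2), each unit step multiplies $|\xi-\tilde\xi|$ by at most $\frac12$ and adds at most $C(|y-\tilde y|+\|k\|)$. Summing the geometric series and using (F2) at intermediate times proves the claim.
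\end{proof}

\end{document}
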